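\documentclass[a4paper,twoside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem*{theorem*}{\sc Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{notation}[theorem]{\sc Notation}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hit}{\rightharpoonup}

\begin{document}

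\title{On the finite-dimensionality of perfect Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is left perfect when all its flat left modules are projective. Artinian and semiprimary rings are examples. We prove that a left or right perfect Hopf algebra over an arbitrary field is finite-dimensional. This answers a question of Ardizzoni, Menini and Saracco and settles the perfect case of a problem of Siciliano and Usefi. It contains the theorem of Liu and Zhang on Artinian Hopf algebras and that of Renault and Woods on perfect group algebras. As a consequence, the Hopf envelope of a one-sided perfect bialgebra is finite-dimensional. The proof rests on an extension of Sweedler's theorem on integrals to certain module maps, which we call quasi-integrals. This extension also shows that, in an infinite-dimensional Hopf algebra $H$ which is pointed, Noetherian or residually finite-dimensional, every nonzero subspace of the form $aHb$ is infinite-dimensional.
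\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sweedler}, Sweedler showed that a Hopf algebra with a nonzero finite-dimensional one-sided ideal is itself finite-dimensional. In particular, semisimple Hopf algebras are finite-dimensional. Liu and Zhang \cite{LiuZhang}, answering a question of Bergen, reached the same conclusion for Artinian Hopf algebras. The next class to consider is that of the \emph{perfect} rings of Bass \cite{Bass}, in which the descending chain condition is imposed only on principal one-sided ideals. Renault \cite{Renault} and Woods \cite{Woods} proved that a perfect group algebra is finite-dimensional. Siciliano and Usefi \cite{SicilianoUsefi} did the same for restricted enveloping algebras and for cocommutative Hopf algebras over algebraically closed fields of characteristic zero, and they asked for a characterization of perfect and of semiperfect Hopf algebras.

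The question arose again in the work of Ardizzoni, Menini and Saracco \cite{AMS} on the \emph{Hopf envelope} $\mathrm{H}(B)$ of a bialgebra $B$, that is, the universal Hopf algebra receiving a bialgebra map from $B$. They proved that, for $B$ right perfect, $\mathrm{H}(B)$ is a quotient of $B$, isomorphic to $B\oslash B\coloneqq (B\otimes B)/(B\otimes B)\Delta(B^+)$. They deduced that $\mathrm{H}(B)$ is finite-dimensional when $B$ is left Artinian, and they left open whether right perfect Hopf algebras are finite-dimensional \cite[\S3.1]{AMS}. Our main result answers this question.

\begin{theorem*}[\ref{thm:perfect}, \ref{thm:envelope}]
A Hopf algebra over a field which is left or right perfect as an algebra is finite-dimensional. Consequently, the Hopf envelope of a left or right perfect bialgebra is finite-dimensional.
\end{theorem*}

Nothing is assumed about the field, the antipode or the coradical. We also obtain the corresponding statements over commutative base rings and for smash products (Corollaries \ref{cor:base} and \ref{cor:smash}).

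The proofs for groups and for restricted Lie algebras use the structure of the underlying group or Lie algebra. Moreover, ring theory alone cannot reduce the problem to Sweedler's theorem, because an augmented semiprimary algebra may have no nonzero finite-dimensional one-sided ideal (Example \ref{ex:noideal}). What a left perfect augmented algebra $H$ always has is a \emph{quasi-integral}. By this we mean a nonzero right $H$-linear map $\pi\colon I\to H$, defined on a two-sided ideal $I$, such that $\pi(Hz)$ is finite-dimensional for every $z\in I$. Our second result extends Sweedler's theorem to these maps.

\begin{theorem*}[\ref{rem:classes}, \ref{thm:quasi}, \ref{cor:socle}]
Let $H$ be an infinite-dimensional Hopf algebra which is pointed, or cocommutative, or right Noetherian, or residually finite-dimensional. Then $H$ has no quasi-integral. In particular, for $a,b\in H$ the space $aHb$ is either zero or infinite-dimensional, and no minimal right ideal of $H$ has a finite-dimensional endomorphism algebra.
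\end{theorem*}

The proofs are dimension counts on the finite-dimensional subcomodules $W$ of the powers $H^n$, and they have three ingredients. The first is an \emph{uncertainty principle}: multiplication by a fixed nonzero element reduces $\dim W$ by at most a constant factor (\S\ref{ssec:UP}). Inequalities of this kind are due to Koppinen \cite{Koppinen} and to Zhao and Zhou \cite{ZhaoZhou}, and we adapt the argument of the latter authors. The second is a \emph{separation} result: every $W$ multiplies freely with some subcomodule $V\subseteq H^m$ whose dimension is much larger than $m$ (\S\ref{ssec:sep}). The third is the \emph{density} of an ideal $I$, the supremum of the ratios $\dim(W\cap I^n)/\dim W$ (\S\ref{ssec:density}). The last two ingredients produce comodules on which a quasi-integral is almost zero, and this contradicts the first. No growth or amenability hypothesis is involved.

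We do not classify semiperfect Hopf algebras, which can be infinite-dimensional, and we do not treat the cofree Hopf algebra of a perfect bialgebra. The examples in \S\ref{sec:examples} show the limits of our statements. One of them answers a further question from \cite{AMS}: a perfect bialgebra need not be an $n$-Hopf algebra for any $n$.

\section{Preliminaries}

Throughout, $\Bbbk$ is a field, over which dimensions and unadorned tensor products are taken. We denote by $H$ a Hopf algebra with antipode $S$ and augmentation ideal $H^+=\ker(\varepsilon)$. Comodules are right $H$-comodules. We write $\Delta(h)=h_1\otimes h_2$ for the comultiplication and $x\mapsto x_0\otimes x_1$ for a coaction. The algebra $H^*$ acts on $H$ by $\varphi\hit h=h_1\varphi(h_2)$, and $H^*\hit h$ is the finite-dimensional right coideal generated by $h$.

\begin{notation}
We regard $H^n$ as a comodule and as an $H$-bimodule, coordinate by coordinate. For a subspace $E\subseteq H$, the symbol $E^n$ always means the set of $n$-tuples with entries in $E$. A \emph{finite comodule} is a nonzero finite-dimensional subcomodule of $H^n$ for some $n\geq1$.

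For $v=(v^j)\in H^m$ and $w=(w^i)\in H^n$ we set $vw\coloneqq(v^jw^i)_{j,i}\in H^{mn}$. Given subspaces $V\subseteq H^m$ and $W\subseteq H^n$, we denote by $VW$ the image of
\[\mu\colon V\otimes W\to H^{mn},\qquad v\otimes w\mapsto vw.\]
If $V$ and $W$ are subcomodules, then $\mu$ is colinear for the diagonal coaction, so that $VW$ is a subcomodule as well.
\end{notation}

We will use the following forms of the canonical map. Part c) can be found in \cite[Lemma 4.1]{Sciandra} and \cite[Lemma 2.2]{ZhaoZhou}.

\begin{lemma}\label{lem:can}
Let $C\subseteq H$ be a right coideal and let $W\subseteq H^n$ be a subcomodule. Give $C\otimes W$ the diagonal coaction, and let $H$ coact on $C\otimes H^n$ and on $W\otimes H$ through the second tensor factor only.
\begin{enumerate}[label=\alph*),leftmargin=*]
\item The map $\alpha\colon C\otimes W\to C\otimes H^n$, $c\otimes w\mapsto c_1\otimes c_2w$, is colinear and injective.
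\item If $S$ is injective, then $\beta\colon C\otimes W\to W\otimes H$, $c\otimes w\mapsto w_0\otimes cw_1$, is colinear and injective.
\item If $S$ is injective, $C\neq0$ and $h\in H$ satisfies $Ch=0$, then $h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colinearity follows from coassociativity in both cases. The map $c\otimes x\mapsto c_1\otimes S(c_2)x$ sends $\alpha(c\otimes w)$ to $c\otimes w$, which proves a). The map $w\otimes h\mapsto w_0\otimes w_1S(h)$ sends $\beta(c\otimes w)$ to $w_0\otimes w_1S(w_2)S(c)=w\otimes S(c)$, which proves b).

For c), the counit does not vanish on $C$, because $c=\varepsilon(c_1)c_2$. Choose $c\in C$ with $\varepsilon(c)=1$. Then $S(h)=S(h)S(c_1)c_2=S(c_1h)c_2=0$.
\end{proof}

Recall that a ring is \emph{weakly finite} if every one-sided invertible square matrix over it is invertible. By a theorem of Skryabin \cite[Theorem A(i)]{Skryabin}, the antipode of a weakly finite Hopf algebra is injective.

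\subsection{The uncertainty principle}\label{ssec:UP}

\begin{definition}
We say that $H$ satisfies the \emph{uncertainty principle} if, for every nonzero $a\in H$, there is a constant $\kappa>0$ such that
\[\dim W\leq\kappa\dim(aW)\qquad\text{for every finite comodule }W.\]
\end{definition}

Zhao and Zhou \cite[Theorem 3.2]{ZhaoZhou} proved this inequality for the right coideals of a Hopf algebra of finite left uniform dimension. For finite-dimensional pointed Hopf algebras it goes back to Koppinen \cite{Koppinen}. A perfect ring may have infinite uniform dimension, so we need a version that can be tested on quotient algebras. The set-up of the next proof and the argument for its case i) are adapted from \cite[\S3]{ZhaoZhou}.

By a \emph{faithful rank function} on an algebra $Q$ we mean a function $\rk$ from rectangular matrices over $Q$ to non-negative real numbers such that $\rk(1)=1$, $\rk(q)>0$ for $0\neq q\in Q$, $\rk(AB)\leq\min\{\rk A,\rk B\}$, and
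$\rk\left(\begin{smallmatrix}A&T\\0&B\end{smallmatrix}\right)\geq\rk A+\rk B$, with equality when $T=0$. These axioms imply $\rk(q+q')\leq\rk(q)+\rk(q')$. Only case i) below is needed for perfect Hopf algebras.

\begin{lemma}\label{lem:estimate}
Let $f\colon H\to Q$ be an algebra map. Assume one of the following:
\begin{enumerate}[label=\roman*),leftmargin=*]
\item $Q$ has finite right uniform dimension;
\item $Q$ has a faithful rank function;
\item $f=\id_H$ and the simple comodules have bounded dimension.
\end{enumerate}
Then for every $a\in H$ there is a constant $\kappa$ such that
\[\dim\big(((\lambda\circ f)\hit a)W\big)\leq\kappa\dim(aW)\]
for every $\lambda\in Q^*$ and every finite comodule $W$.
\end{lemma}

\begin{proof}
Let $D$ be a finite-dimensional subcoalgebra containing $a$ and set $E\coloneqq f(D)$. Given $W$, set $r\coloneqq\dim(aW)$ and $X\coloneqq DW$, a finite-dimensional comodule containing $aW$. The map
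\[\gamma\colon X\otimes Q\to X\otimes Q,\qquad x\otimes q\mapsto x_0\otimes f(x_1)q,\]
is an automorphism of right $Q$-modules, with inverse $x\otimes q\mapsto x_0\otimes f(S(x_1))q$. Hence $N\coloneqq\gamma(aW\otimes Q)$ is a free right $Q$-module on $r$ generators. For $w\in W$ we have
\[\gamma\big(aw_0\otimes f(S(w_1))\big)=a_1w_0\otimes f\big(a_2w_1S(w_2)\big)=a_1w\otimes f(a_2).\]
Therefore the vector space $Z\coloneqq\{a_1w\otimes f(a_2)\mid w\in W\}$ is contained in $N\cap(X\otimes E)$. Since $((\lambda\circ f)\hit a)W=(\id\otimes\lambda)(Z)$, it suffices to prove that $\dim Z\leq\kappa r$ with $\kappa$ independent of $W$. In the first two cases we choose a basis of $X$ and identify $X\otimes Q$ with $Q^p$, so that $Z\subseteq N\cap E^p$.

i) Let $g$ be the right uniform dimension of $Q$. Choose a minimal set $\Sigma$ of coordinates such that the projection $N\to Q^\Sigma$ is injective. For $\sigma\in\Sigma$, the elements of $N$ whose coordinates in $\Sigma\setminus\{\sigma\}$ vanish form a submodule, which is nonzero by minimality. The sum of these submodules is direct, so $|\Sigma|\leq gr$. As $Z$ embeds into $E^\Sigma$, we get $\dim Z\leq gr\dim E$.

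ii) We first show that the ranks of the nonzero elements of $E$ are bounded below by some $\rho>0$. For $t>0$, let $E_t$ be the span of the elements of $E$ of rank less than $t$. Every element of $E_t$ has rank at most $t\dim E$. As $t$ decreases to $0$, the spaces $E_t$ stabilize at a space whose elements have rank zero. Thus $E_\rho=0$ for some $\rho>0$.

Let $p_1<\dots<p_s$ be the positions which occur as the last nonzero coordinate of some element of $Z$. Then $\dim Z\leq s\dim E$. For each $i$ choose an element of $Z$ whose last nonzero coordinate is in position $p_i$. Restricted to the positions $p_1,\dots,p_s$, these elements are the columns of an upper triangular $s\times s$ matrix $T$ with nonzero diagonal entries in $E$. So $\rk T\geq s\rho$. Since $N$ has $r$ generators, $T$ is the product of an $s\times r$ and an $r\times s$ matrix, so $\rk T\leq r$. Hence $\dim Z\leq\rho^{-1}r\dim E$.

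iii) Let $d$ bound the dimensions of the simple comodules and let $0=X_0\subset\dots\subset X_\ell=X$ be a composition series. Both $\gamma$ and $\gamma^{-1}$ preserve each $X_i\otimes H$, whence
\[N\cap(X_i\otimes H)=\gamma\big((aW\cap X_i)\otimes H\big).\]
These spaces increase strictly for at most $r$ values of $i$, and so do the spaces $Z_i\coloneqq Z\cap(X_i\otimes H)$. Each $Z_i/Z_{i-1}$ embeds into $(X_i/X_{i-1})\otimes E$. Therefore $\dim Z\leq dr\dim E$.
\end{proof}

\begin{proposition}\label{prop:UP}
Let $H$ have injective antipode. Suppose that there is a family of algebra maps $f_i\colon H\to Q_i$, each satisfying one of the conditions of Lemma \ref{lem:estimate}, such that $\bigcap_i\ker(f_i)$ contains no nonzero bi-ideal. Then $H$ satisfies the uncertainty principle.
\end{proposition}

\begin{proof}
Say that $b$ is \emph{dominated} by $a$ if there is $\kappa$ such that $\dim(bW)\leq\kappa\dim(aW)$ for every finite comodule $W$. This relation is reflexive and transitive, and the elements dominated by $a$ form a subspace. Let $\mathcal A$ be the unital subalgebra of $H^*$ generated by all the $\lambda\circ f_i$ with $\lambda\in Q_i^*$. By repeated use of Lemma \ref{lem:estimate}, every element of $\mathcal A\hit a$ is dominated by $a$.

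The orthogonal $\mathcal A^\perp\subseteq H$ is a coideal, because $\mathcal A$ is a unital subalgebra. It is also an ideal, being the intersection of $H^+$ with the kernels of the algebra maps
\[H\to Q_{i_1}\otimes\dots\otimes Q_{i_s},\qquad h\mapsto f_{i_1}(h_1)\otimes\dots\otimes f_{i_s}(h_s)\qquad(s\geq1).\]
It is contained in every $\ker(f_i)$, so it is zero. Hence the restriction $\mathcal A\to D^*$ is surjective for every finite-dimensional subspace $D\subseteq H$, and so $\mathcal A\hit a=H^*\hit a$.

Now let $a\neq0$ and let $b^1,\dots,b^t$ be a basis of the nonzero right coideal $H^*\hit a$. By Lemma \ref{lem:can}\,c), the map $w\mapsto(b^1w,\dots,b^tw)$ is injective on $H^n$. Thus $\dim W\leq\sum_j\dim(b^jW)$ for every finite comodule $W$. Each $b^j$ is dominated by $a$, and the claim follows.
\end{proof}

\begin{remark}\label{rem:classes}
In each of the following cases, $H$ has injective antipode and satisfies the uncertainty principle.
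\begin{enumerate}[label=\alph*),leftmargin=*]
\item $H$ is pointed. Here $S$ is bijective \cite[Corollary 5.2.11]{Montgomery} and we take $f=\id_H$.
\item $H$ is cocommutative. Indeed, $H\otimes\overline\Bbbk$ is pointed over the algebraic closure $\overline\Bbbk$, and both properties descend from it to $H$.
\item $H$ has finite right uniform dimension (e.g., it is right Noetherian), or it has a faithful rank function (e.g., it is the Hopf algebra of a compact quantum group of Kac type, with the von Neumann rank). Such algebras are weakly finite, and we take $f=\id_H$.
\item $H$ is residually finite-dimensional. Again $H$ is weakly finite, and we take all its finite-dimensional quotient algebras.
\end{enumerate}
We do not know whether the uncertainty principle holds for every Hopf algebra with injective antipode.
\end{remark}

\subsection{Separation of finite comodules}\label{ssec:sep}

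Lemma \ref{lem:can}\,a) shows that a right coideal of dimension $d$ can be embedded into $H^d$ in such a way that it multiplies freely with every $W$. The next result says that, for a fixed $W$, a number of coordinates of the order of $\sqrt d$ is enough.

\begin{proposition}\label{prop:sep}
Let $H$ be infinite-dimensional with injective antipode, let $W\subseteq H^n$ be a finite comodule and let $\eta>0$. Then there are $m\geq1$ and a finite comodule $V\subseteq H^m$ such that $m\leq\eta\dim V$ and $\mu\colon V\otimes W\to H^{mn}$ is injective.
\end{proposition}

\begin{proof}
Set $\omega\coloneqq\dim W$. Since $H$ is infinite-dimensional, it contains a right coideal $C$ of finite dimension $d$ with $\omega\leq\eta\sqrt d$. Set $s\coloneqq\lfloor\omega\sqrt d\rfloor$, so that $1\leq s\leq\eta d$.

Assume first that $\Bbbk$ is algebraically closed. For a simple comodule $T$, let $E_T\coloneqq\Hom^H(T,C\otimes W)$. By Lemma \ref{lem:can}\,b), $E_T$ embeds into $\Hom^H(T,W\otimes H)\cong\Hom_\Bbbk(T,W)$. On the other hand, $\End^H(T)=\Bbbk$, so $\dim E_T$ is the multiplicity of $T$ in the socle of $C\otimes W$. These two facts give
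\[\dim E_T\leq\omega\dim T\qquad\text{and}\qquad\dim E_T\cdot\dim T\leq d\omega.\]
Hence $(\dim E_T)^2\leq d\omega^2$, that is,
\begin{equation}\label{eq:mult}
\dim E_T\leq s\qquad\text{for every simple comodule }T.
\end{equation}

For $\varphi\in C^*$ consider the colinear maps
\[\theta_\varphi\colon C\to H,\quad c\mapsto\varphi(c_1)c_2,\qquad\qquad\Theta_\varphi\colon C\otimes W\to H^n,\quad c\otimes w\mapsto\theta_\varphi(c)w.\]
We have $\Theta_\varphi=(\varphi\otimes\id)\circ\alpha$, so $\bigcap_\varphi\ker(\Theta_\varphi)=0$ by Lemma \ref{lem:can}\,a). In particular, for every nonzero $\iota\in E_T$ there is $\varphi$ with $\Theta_\varphi\circ\iota\neq0$. Choosing the functionals one at a time, so as to lower the dimension of the kernel at each step, and using \eqref{eq:mult}, we find $(\varphi_1,\dots,\varphi_s)\in(C^*)^s$ such that
\[E_T\to\Hom^H(T,H^n)^s,\qquad\iota\mapsto(\Theta_{\varphi_j}\circ\iota)_j,\]
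is injective. This map depends linearly on the tuple and $E_T$ is finite-dimensional. Thus the tuples for which it is injective form a non-empty Zariski open subset of the affine space $(C^*)^s$. Up to isomorphism, only finitely many $T$ have $E_T\neq0$, so a single tuple works for all $T$.

For this tuple, the kernel of $\Theta\coloneqq(\Theta_{\varphi_j})_j\colon C\otimes W\to H^{sn}$ contains no simple subcomodule, hence it is zero. Let $\theta\coloneqq(\theta_{\varphi_j})_j\colon C\to H^s$. Since $\Theta=\mu\circ(\theta\otimes\id_W)$ and $W\neq0$, the map $\theta$ is injective as well. Then $V\coloneqq\theta(C)$ and $m\coloneqq s$ have the required properties.

For an arbitrary field, apply the above to $H\otimes\overline\Bbbk$, $C\otimes\overline\Bbbk$ and $W\otimes\overline\Bbbk$. The resulting $\varphi_j$ map $C$ into a finite extension $F$ of $\Bbbk$, of degree $\nu$ say. By restriction we obtain an injective colinear map $\theta\colon C\otimes F\to(H\otimes F)^s$ such that
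\[(C\otimes F)\otimes W\to(H\otimes F)^{sn},\qquad x\otimes w\mapsto\theta(x)w,\]
is injective. A basis of $F$ identifies $(H\otimes F)^s$ with $H^{s\nu}$, both as a comodule and as a right $H$-module. We take $m\coloneqq s\nu$ and $V\coloneqq\theta(C\otimes F)$, which has dimension $d\nu$.
\end{proof}

\subsection{The density of an ideal}\label{ssec:density}

\begin{definition}
The \emph{density} of a two-sided ideal $I$ of $H$ is
\[\delta(I)\coloneqq\sup\left\{\frac{\dim(W\cap I^n)}{\dim W}\;\middle|\;n\geq1,\ W\subseteq H^n\text{ a finite comodule}\right\}\in[0,1].\]
\end{definition}

Suppose that a finite comodule $X\subseteq H^n$ almost attains this supremum. The next lemma shows that multiplication by a fixed right coideal $C$ then creates few elements of $I^n$ beyond those of $C(X\cap I^n)$. The idea of extremizing a ratio in order to control further products comes from additive combinatorics, see for instance \cite{Petridis}. It matters here that all exponents $n$ are allowed in the definition.

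\begin{lemma}\label{lem:density}
Let $I$ be a two-sided ideal of density $\delta$, let $X\subseteq H^n$ be a finite comodule and let $Z\subseteq X\cap I^n$ be a subspace. For every finite-dimensional right coideal $C$,
\[\dim\frac{CX\cap I^n}{CZ}\leq\dim C\cdot\big(\delta\dim X-\dim Z\big).\]
\end{lemma}

\begin{proof}
Set $d\coloneqq\dim C$ and let $Y$ be the kernel of $\mu\colon C\otimes X\to CX$. It is a subcomodule of dimension $d\dim X-\dim(CX)$. By Lemma \ref{lem:can}\,a), $\alpha$ embeds $C\otimes X$ as a subcomodule of $C\otimes H^n\cong H^{dn}$. As $I$ is a left ideal, $\alpha$ maps $C\otimes Z$ into $I^{dn}$. The definition of $\delta$, applied to $\alpha(Y)$, gives $\dim(Y\cap(C\otimes Z))\leq\delta\dim Y$. Consequently,
\[\dim(CZ)=d\dim Z-\dim\big(Y\cap(C\otimes Z)\big)\geq d\dim Z-\delta\big(d\dim X-\dim(CX)\big).\]
Since $CX$ is a subcomodule of $H^n$, we also have $\dim(CX\cap I^n)\leq\delta\dim(CX)$. The claim follows by subtraction.
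\end{proof}

\subsection{Perfect rings}\label{ssec:perfectrings}

Let $R$ be a ring with Jacobson radical $J$. By Bass' theorem \cite{Bass}, \cite[Theorem 28.4]{AndFull}, the following conditions are equivalent, and they define \emph{left perfect} rings:
\begin{itemize}[leftmargin=*]
\item every flat left $R$-module is projective;
\item $R$ satisfies the descending chain condition on principal right ideals;
\item $R/J$ is semisimple and, for every sequence $x_1,x_2,\dots$ in $J$, one has $x_1\cdots x_n=0$ for some $n$.
\end{itemize}
A bialgebra is called left or right perfect when its underlying algebra is. If $H$ is a Hopf algebra, then so is $H^{\op,\cop}$, with the same antipode, and this operation interchanges the two sides. We need the following facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} If $R$ is left perfect, then idempotents lift modulo $J$, every nonzero right ideal contains a minimal right ideal, and $JM\neq M$ for every nonzero left module $M$ \cite[\S28]{AndFull}.
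\item\label{P2} Quotient rings of left perfect rings are left perfect. Left perfect rings are semilocal, and hence weakly finite \cite[\S20 and \S24]{Lam}.
\item\label{P3} A left or right perfect bialgebra which is a quotient bialgebra of a Hopf algebra is a Hopf algebra. The right perfect case is in \cite[\S2.5]{AMS}, and the left one follows by applying $(-)^{\op,\cop}$.
\item\label{P4} Over a left perfect ring, every right module satisfies the descending chain condition on finitely generated submodules \cite{Bjork}.
\end{enumerate}

\section{Finite-dimensionality for quasi-integrals and for perfect Hopf algebras}

\subsection{Quasi-integrals}

\begin{definition}
A \emph{quasi-integral} of a $\Bbbk$-algebra $A$ is a nonzero morphism of right $A$-modules $\pi\colon I\to A$, where $I$ is a two-sided ideal of $A$, such that $\pi(Az)$ is finite-dimensional for every $z\in I$.
\end{definition}

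If $bA$ is a nonzero finite-dimensional right ideal, for instance if $b$ is a nonzero right integral in a Hopf algebra, then left multiplication by $b$ is a quasi-integral with $I=A$. In general, however, the image of a quasi-integral may be infinite-dimensional.

\begin{theorem}\label{thm:quasi}
Let $H$ be a Hopf algebra with injective antipode which satisfies the uncertainty principle. If $H$ has a quasi-integral, then $H$ is finite-dimensional.
\end{theorem}

\begin{proof}
Let $\pi\colon I\to H$ be a quasi-integral, which we apply to tuples coordinate by coordinate. Set $\delta\coloneqq\delta(I)$. Choose $a\in I$ with $b\coloneqq\pi(a)\neq0$, and a right coideal $C$ of finite dimension $d$ containing $a$. Let $\kappa$ be the constant given by the uncertainty principle for $b$, and fix $\eta>0$ such that
\begin{equation}\label{eq:eta}
\kappa(d+1)\eta<1.
\end{equation}

By the definition of $\delta$, there is a finite comodule $W\subseteq H^n$ such that $U\coloneqq W\cap I^n$ satisfies $\dim U\geq(\delta-\eta)\dim W$. Let $E\subseteq H$ be the sum of the spaces $\pi(Hz)$, where $z$ runs over the coordinates of the elements of a basis of $U$. Since $\pi$ is a quasi-integral, $E$ is finite-dimensional.

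Suppose that $H$ is infinite-dimensional. By Proposition \ref{prop:sep} there is a finite comodule $V\subseteq H^m$ such that $\mu\colon V\otimes W\to H^{mn}$ is injective and
\[mn\dim E\leq\eta\dim V.\]
Consider the finite comodule $X\coloneqq VW\subseteq H^{mn}$ and its subspace $Z\coloneqq VU\subseteq X\cap I^{mn}$. By the injectivity of $\mu$, we have $\dim X=\dim V\dim W$ and $\dim Z=\dim V\dim U$. Hence $\delta\dim X-\dim Z\leq\eta\dim X$, and Lemma \ref{lem:density} yields
\begin{equation}\label{eq:codim}
\dim\frac{CX\cap I^{mn}}{CZ}\leq d\eta\dim X.
\end{equation}

Every coordinate of an element of $CZ=CVU$ lies in the left ideal generated by the coordinates of the elements of $U$. Thus $\pi(CZ)\subseteq E^{mn}$, and so
\begin{equation}\label{eq:small}
\dim\pi(CZ)\leq mn\dim E\leq\eta\dim V\leq\eta\dim X.
\end{equation}
Finally, $aX\subseteq CX\cap I^{mn}$, because $a\in C\cap I$ and $I$ is a right ideal. Moreover $\pi(aX)=bX$, because $\pi$ is right $H$-linear. From \eqref{eq:codim} and \eqref{eq:small} we obtain
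\[\dim X\leq\kappa\dim(bX)\leq\kappa\dim\pi(CX\cap I^{mn})\leq\kappa(d+1)\eta\dim X,\]
which contradicts \eqref{eq:eta}.
\end{proof}

The next corollary applies to all the classes listed in Remark \ref{rem:classes}. For earlier results on minimal ideals of group algebras, see \cite{Passman,Richardson}.

\begin{corollary}\label{cor:socle}
Let $H$ be an infinite-dimensional Hopf algebra with injective antipode which satisfies the uncertainty principle.
\begin{enumerate}[label=\alph*),leftmargin=*]
\item For $a,b\in H$, the space $aHb$ is either zero or infinite-dimensional. In particular, $eHe$ is infinite-dimensional for every nonzero idempotent $e$.
\item If $L$ is a minimal right ideal of $H$, then $\End_H(L)$ is infinite-dimensional.
\item If $\Bbbk$ is algebraically closed and $\dim H<|\Bbbk|$ (e.g., $H$ is countably generated over $\mathbb C$), then $H$ has no minimal right ideal.
\end{enumerate}
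\end{corollary}

\begin{proof}
a) Suppose that $0<\dim(aHb)<\infty$. The right $H$-linear map $\pi\colon HbH\to H$, $z\mapsto az$, is nonzero. For $z=\sum_ix^iby^i$, the space $\pi(Hz)\subseteq\sum_i(aHb)y^i$ is finite-dimensional. So $\pi$ is a quasi-integral, against Theorem \ref{thm:quasi}.

b) The two-sided ideal $I\coloneqq HL=\sum_{h\in H}hL$ is semisimple as a right module, so there is a right $H$-linear retraction $\pi\colon I\to L$. For every $h\in H$, the map $l\mapsto\pi(hl)$ belongs to $D\coloneqq\End_H(L)$. Thus, for $z=\sum_ih^il^i$ with $l^i\in L$, we have $\pi(Hz)\subseteq\sum_iDl^i$. If $D$ were finite-dimensional, $\pi$ would be a quasi-integral.

c) For a minimal right ideal $L$, the division algebra $D=\End_H(L)$ has dimension at most $\dim L<|\Bbbk|$. An element $x\in D\setminus\Bbbk$ would be transcendental, so the elements $(x-\lambda)^{-1}$, $\lambda\in\Bbbk$, would be linearly independent. Hence $D=\Bbbk$, against b).
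\end{proof}

\subsection{The perfect case}

We first observe that perfectness provides a quasi-integral. This step does not use the comultiplication.

\begin{proposition}\label{prop:exists}
Let $A$ be a left perfect algebra with an algebra map $\varepsilon\colon A\to\Bbbk$. Then $A$ has a quasi-integral $\pi\colon I\to A$ such that $\pi(xz)=\varepsilon(x)\pi(z)$ for all $x\in A$ and $z\in I$.
\end{proposition}

\begin{proof}
Let $J$ be the Jacobson radical of $A$ and let $A^+\coloneqq\ker(\varepsilon)$. The semisimple algebra $A/J$ has a direct factor $\Bbbk$ corresponding to $\varepsilon$. By \ref{P1}, the identity of this factor lifts to a nonzero idempotent $e\in A$, and then $eA^+\subseteq J$. By \ref{P1} again, $eA$ contains a minimal right ideal $L=aA$. Note that $a=ea$.

Consider the two-sided ideals $I\coloneqq AaA$ and $I'\coloneqq A^+aA$. Since $A=\Bbbk1+A^+$, we have $I=L+I'$. If $a$ belonged to $I'$, then
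\[a=ea\in eA^+aA\subseteq JI.\]
As $JI$ is a two-sided ideal, this would give $I=JI$, which \ref{P1} excludes. Hence $L\not\subseteq I'$, and $L\cap I'=0$ by minimality.

Thus $I=L\oplus I'$ as right modules. Let $\pi\colon I\to L\subseteq A$ be the projection. It is nonzero, and it vanishes on $A^+I\subseteq I'$. Therefore $\pi(xz)=\varepsilon(x)\pi(z)$, and $\pi(Az)=\Bbbk\pi(z)$ is finite-dimensional.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:perfect}
Let $H$ be a left or right perfect Hopf algebra. Then $H$ is finite-dimensional.
\end{theorem}

\begin{proof}
Replacing $H$ with $H^{\op,\cop}$ if necessary, we may assume that $H$ is left perfect. Let $J$ be its Jacobson radical and let $\mathfrak n$ be the sum of all the bi-ideals contained in $J$, which is again a bi-ideal. By \ref{P2} and \ref{P3}, $\overline H\coloneqq H/\mathfrak n$ is a left perfect, weakly finite Hopf algebra. Its antipode is therefore injective.

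The algebra $H/J$ is semisimple, so it has finite right uniform dimension. The kernel $J/\mathfrak n$ of the projection $\overline H\to H/J$ contains no nonzero bi-ideal, by the choice of $\mathfrak n$. Hence $\overline H$ satisfies the uncertainty principle, by Proposition \ref{prop:UP}. It has a quasi-integral by Proposition \ref{prop:exists}, so it is finite-dimensional by Theorem \ref{thm:quasi}.

It follows that $H/J$ is finite-dimensional, and so is every simple $H$-module. By \ref{P1}, $H$ has a minimal right ideal, which is then a nonzero finite-dimensional right ideal. By Sweedler's theorem (\cite{Sweedler}, see also \cite[Lemma 5.3.1]{DNR}), $H$ is finite-dimensional.
\end{proof}

Together with Bass' theorem, this gives the following characterization.

\begin{corollary}
The following are equivalent for a Hopf algebra $H$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every flat left (equivalently, right) $H$-module is projective.
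\item $H$ satisfies the descending chain condition on principal right (equivalently, left) ideals.
\item $H$ is semiprimary.
\item $H$ is finite-dimensional.
\end{enumerate}
\end{corollary}

\subsection{Hopf envelopes, base rings and smash products}

We now return to the setting of \cite{AMS}, where the next statement was obtained for left Artinian bialgebras.

\begin{theorem}\label{thm:envelope}
Let $B$ be a left or right perfect bialgebra. Then $\mathrm{H}(B)$ is finite-dimensional. In particular, every bialgebra map from $B$ to a Hopf algebra has finite-dimensional image. If $B$ is right perfect, then $B\oslash B$ is finite-dimensional.
\end{theorem}

\begin{proof}
Let $B$ be right perfect. By \cite[\S3.1]{AMS}, the canonical map $B\to\mathrm{H}(B)$ is surjective and $\mathrm{H}(B)\cong B\oslash B$. So $\mathrm{H}(B)$ is a right perfect Hopf algebra, and Theorem \ref{thm:perfect} applies. The left perfect case follows, since the universal property gives $\mathrm{H}(B^{\op,\cop})\cong\mathrm{H}(B)^{\op,\cop}$. Finally, every bialgebra map from $B$ to a Hopf algebra factors through $\mathrm{H}(B)$.
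\end{proof}

Renault and Woods allowed coefficient rings in their theorem, and Park \cite{Park} extended it to skew group rings. Both versions have Hopf algebraic counterparts. The first needs no flatness assumption.

\begin{corollary}\label{cor:base}
Let $H$ be a Hopf algebra over a commutative ring $R$. Then $H$ is left perfect if and only if $R$ is perfect and $H$ is a finitely generated $R$-module. The same holds for right perfectness.
\end{corollary}

\begin{proof}
Let $H$ be left perfect. Then so is its quotient $R\cong H/H^+$. If $\mathfrak r$ is the Jacobson radical of $R$, then $R/\mathfrak r$ is a finite product of fields $\Bbbk_i$. Each $H\otimes_R\Bbbk_i$ is a Hopf algebra over $\Bbbk_i$ and a quotient ring of $H$, hence it is finite-dimensional by Theorem \ref{thm:perfect}. So $H=M+\mathfrak rH$ for some finitely generated $R$-submodule $M$. Now \ref{P1}, applied to the $R$-module $H/M$, gives $H=M$.

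Conversely, if $H$ is a finitely generated $R$-module, then so is each of its principal right ideals, and we conclude by \ref{P4}. For right perfectness, pass to $H^{\op,\cop}$.
\end{proof}

\begin{corollary}\label{cor:smash}
Let $H$ be a Hopf algebra over $\Bbbk$ and let $A\neq0$ be a left $H$-module algebra. Then $A\#H$ is right perfect if and only if $A$ is right perfect and $H$ is finite-dimensional.
\end{corollary}

\begin{proof}
Let $A\#H$ be right perfect. For $h\in H$ we have $(A\#H)(1\#h)=A\otimes Hh$, so $H$ inherits the descending chain condition on principal left ideals. By Theorem \ref{thm:perfect}, $H$ is finite-dimensional, and so $S$ is bijective. Then the map $H\otimes A\to A\#H$, $h\otimes a\mapsto(1\#h)(a\#1)$, is bijective. It sends $H\otimes Aa$ onto $(A\#H)(a\#1)$, so $A$ inherits the same chain condition.

Conversely, if $H$ is finite-dimensional, then every principal left ideal of $A\#H$ is a finitely generated left $A$-module. We conclude by the right-hand version of \ref{P4}.
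\end{proof}

\section{Some examples}\label{sec:examples}

\subsection{Quasi-integrals and minimal ideals}

The first example shows that, for general augmented algebras, a quasi-integral does not lead to a finite-dimensional one-sided ideal.

\begin{example}\label{ex:noideal}
Let $F$ be a field extension of $\Bbbk$ of infinite degree and let $A_0\coloneqq\Bbbk\times F$. Let $M$ and $M'$ be copies of $F$, viewed as a $(\Bbbk,F)$-bimodule and as an $(F,\Bbbk)$-bimodule respectively, and hence as $A_0$-bimodules. Let $A$ be the tensor algebra of $M\oplus M'$ over $A_0$, modulo the ideal generated by $M\otimes_FM'$. Then
\[A=A_0\oplus(M\oplus M')\oplus(M'\otimes_\Bbbk M).\]
The radical of $A$ is the part of positive degree, and its cube is zero. So $A$ is semiprimary, and it is augmented by the projection onto $\Bbbk$. It has a quasi-integral by Proposition \ref{prop:exists}.

The right socle of $A$ is $M\oplus(M'\otimes_\Bbbk M)$, which is a right vector space over $F$. The left socle is $M'\oplus(M'\otimes_\Bbbk M)$, which is a left vector space over $F$. Thus every minimal one-sided ideal of $A$ is infinite-dimensional, and $A$ has no nonzero finite-dimensional one-sided ideal.
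\end{example}

Over a field which is not algebraically closed, an infinite-dimensional Hopf algebra can have minimal ideals.

\begin{example}[cf.\ \cite{Richardson}]
Let $G=\bigcup_nC_{p^n}$ be the Pr\"ufer $p$-group, let $H=\mathbb QG$ and let $e\coloneqq1-\frac1p\sum_{g\in C_p}g$. For $n\geq1$, the algebra $e\,\mathbb QC_{p^n}$ is the cyclotomic field of the $p^n$-th roots of unity. Hence $eH$ is a field, and so it is a minimal ideal of $H$. Its endomorphism algebra is the field $eH$ itself, which is infinite-dimensional, in accordance with Corollary \ref{cor:socle}\,b).
\end{example}

\subsection{Semiperfect Hopf algebras and perfect bialgebras}

Theorem \ref{thm:perfect} does not extend to semiperfect Hopf algebras.

\begin{example}
Let $\Bbbk$ have characteristic $p>0$ and let $G$ be an infinite elementary abelian $p$-group. The augmentation ideal of $\Bbbk G$ is nil. Thus $\Bbbk G$ is an infinite-dimensional Hopf algebra which is local, and in particular semiperfect.
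\end{example}

The antipode cannot be dispensed with either, since there are infinite-dimensional Artinian bialgebras \cite[\S4.3]{AMS}. Following \cite[\S2.4]{AMS}, call a bialgebra $B$ a \emph{left $n$-Hopf algebra} if $n$ is minimal such that $T*\id^{*(n+1)}=\id^{*n}$ for some $T\in\End_\Bbbk(B)$, where $*$ denotes the convolution product. Every finite-dimensional bialgebra has this property for some $n$, and it is asked in \cite[\S2.5]{AMS} whether the same holds for right perfect bialgebras. The answer is negative.

\begin{example}
Let $M$ be the commutative monoid with a zero element $z$ and generators $x_j$, $j\geq1$, subject to $x_j^{j+1}=z$ and to $x_ix_j=z$ for $i\neq j$. Let $B\coloneqq\Bbbk M$. As an algebra, $B\cong\Bbbk\times R$, where $R\coloneqq B/\Bbbk z=\Bbbk1\oplus\mathfrak m$ and the ideal $\mathfrak m$ has basis $\{x_j^i\mid 1\leq i\leq j\}$. An element of $\mathfrak m$ which involves only $x_1,\dots,x_N$ is annihilated by every product of $N$ elements of $\mathfrak m$. Hence $R$ and $B$ are perfect.

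Suppose that $T*\id^{*(n+1)}=\id^{*n}$ for some $n\geq0$. Evaluating at the grouplike element $x\coloneqq x_{n+1}$, we get $T(x)x^{n+1}=x^n$. In $R$, however, the ideal generated by $x^{n+1}$ is $\Bbbk x^{n+1}$, and it does not contain $x^n$. So $B$ is not a left $n$-Hopf algebra for any $n$. Its Hopf envelope is $\Bbbk$: the idempotent grouplike $z$ maps to $1$ in any Hopf algebra, and then so does every $g\in M$, because $gz=z$.
\end{example}

\end{document}
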